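\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}

\newcommand{\M}{\overline{M}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\nef}{\mathrm{nef}}

\title{Moduli of curves, random divisors, and extremal rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the cone of F-nef divisors on the moduli space of stable curves of genus $g$ has $2^{\Theta(g)}$ extremal rays. Exponentially many of them are extremal rays of the nef cone, given by a single formula with random coefficients. The same holds for symmetric divisors on $\M_{0,n}$, while without symmetry the count is $2^{\Theta(2^n)}$. We also answer a question of Pixton, by constructing a new extremal F-nef divisor on $\M_{0,12}$ which is not an effective sum of boundary divisors.
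\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The problem of describing the ample divisors on the moduli space $\M_{g,n}$ of stable curves goes back to Mumford. This space is stratified by topological type, and its closed one-dimensional strata are called \emph{F-curves}. A divisor with nonnegative degree on all of them is called \emph{F-nef}. The F-nef divisors form a rational polyhedral cone $\FF(\M_{g,n})$ which contains the nef cone. It was introduced by Faber \cite{Faber} for $\M_g$, and by Gibney, Keel and Morrison \cite{GKM} in general. The F-conjecture predicted that the two cones are equal. This is true for $\M_{0,n}$ with $n\leq 8$ (Keel and McKernan \cite{KM}, Fedorchuk and Mellit \cite{FM}) and, outside characteristic two, for $\M_g$ with $g\leq 80$ (Fedorchuk, see \cite[Section 1.1]{Ale0}). Alexeev \cite{Ale0,Alep} has recently shown that it is false in general.

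The inequalities defining these cones are explicit, but their generators are poorly understood. Of particular interest are the extremal rays of the F-nef cone which are nef, since they are also extremal rays of the nef cone. In low genus they can be listed by computer (see \cite{Faber} and Gibney \cite{Gibney}). In general they have been constructed one family at a time. On the quotient $\M_{0,n}/S_n$, which governs the nef cone of $\M_n$, Arap, Gibney, Stankewicz and Swinarski \cite{AGSS} found $\lfloor n/2\rfloor-1$ such rays among the conformal block divisors studied by Fakhruddin \cite{Fakhruddin}. Others were found by Alexeev, Gibney and Swinarski \cite{AGS} and by Fedorchuk \cite{Fed11,Fed13}. All the families that we know of on $\M_{0,n}/S_n$ or $\M_g$ have polynomial size.

Without symmetry one can do better, by pulling back from the toric Losev--Manin space \cite{LM}, whose nef cone is the cone of submodular functions. A theorem of Loho, Padrol and Poullot \cite{LPP} then gives $2^{2^{n-4}}$ extremal rays of the nef cone of $\M_{0,n}$. In the other direction, counting subsets of the defining inequalities bounds the number of extremal rays by $2^{O(g\log g)}$ for $\FF(\M_g)$, and by $2^{O(n2^n)}$ for $\FF(\M_{0,n})$.

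Our main result determines the order of growth in all three cases. We work over an algebraically closed field, of characteristic different from two whenever $\M_g$ is involved. For $X$ one of the above spaces, we denote by $e(X)$ the number of extremal rays of $\FF(X)$, and by $e_{\nef}(X)$ the number of those which are nef.

\begin{theo}\label{theomain}
Let $X$ be $\M_n$, $\M_{0,n}/S_n$ or $\M_{0,n}$, and let $\rho$ be its Picard number, which is respectively $\lfloor n/2\rfloor+2$, $\lfloor n/2\rfloor-1$ or $2^{n-1}-\binom n2-1$. As $n$ tends to infinity we have
\[
2^{(1-o(1))\rho}\ \leq\ e_{\nef}(X)\ \leq\ e(X)\ \leq\ \rho\cdot 14^{\rho}.
\]
\end{theo}

For instance, Faber's cone has between $1.41^g$ and $3.75^g$ extremal rays for large $g$. The rays giving the lower bound have a very simple form.

\begin{theo}\label{theogenus}
Let $J$ be chosen uniformly among the subsets of $\{1,\ldots,\lfloor g/2\rfloor\}$ which contain all positive integers up to $\sqrt g$. With probability tending to one as $g$ tends to infinity, the divisor
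\[
21\lambda-2\delta_0-3\sum_{i\in J}\delta_i-4\sum_{\substack{1\leq i\leq g/2\\ i\notin J}}\delta_i
\]
spans an extremal ray both of the nef cone of $\M_g$ and of $\FF(\M_g)$.
\end{theo}

In genus zero and characteristic zero our divisors are semiample, which has the following consequence.

\begin{coro}\label{corocontractions}
In characteristic zero, each of $\M_{0,n}/S_n$ and $\M_{0,n}$ has at least $2^{(1-o(1))\rho}$ birational morphisms onto normal projective varieties of Picard number one, no two of which contract the same curves.
\end{coro}

The divisors above are nef because they are effective sums of boundary divisors, and remain so when pulled back along the gluing maps of the operad $\{\M_{0,n}\}$. Not every F-nef divisor is such a sum. Pixton \cite{Pixton} found an extremal ray of $\FF(\M_{0,12})$ which is not, and left open whether the $S_{12}$-orbit of this ray accounts for all such extremal rays \cite[Section 3]{Pixton}. We show that it does not.

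\begin{theo}\label{theohadamard}
The Hadamard matrix of order $12$ defines an extremal ray of $\FF(\M_{0,12})$ which is not an effective sum of boundary divisors, and which is not in the $S_{12}$-orbit of Pixton's ray.
\end{theo}

We do not determine the exact exponential rate in Theorem \ref{theomain}, nor whether the ray of Theorem \ref{theohadamard} is nef.

\medskip
The article is organized as follows.

In Section \ref{secprelim} we recall the description of divisors by set functions.

In Section \ref{secupper} we prove the upper bound by a volume argument.

In Section \ref{seccube} we exhibit a cube of nef divisors which is stable under the gluing maps.

In Section \ref{secrandom} we prove that many vertices of this cube are extremal, and we deduce Theorems \ref{theomain} and \ref{theogenus}.

Section \ref{sechadamard} contains the proof of Theorem \ref{theohadamard}, and Section \ref{secdirec} some remaining questions.

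\section{Combinatorial preliminaries}\label{secprelim}

This section translates our questions into linear algebra on set functions. Divisor classes have real coefficients.

\subsection{Divisors in genus zero}
Let $V$ be a set with $n\geq 4$ elements. We write $S^c$ for $V\setminus S$.

\begin{defi}[Split function]
A \emph{split} of $V$ is an unordered pair $\{S,S^c\}$ with $S\neq\emptyset,V$. It is \emph{stable} if both sides have at least two elements. A \emph{split function} is a real function $f$ on splits. We write its values as $f(S)=f(S^c)$, and we abbreviate $f(\{i\})$, $f(\{i,j\})$ to $f(i)$, $f(ij)$. We set
\[
D(f)=\sum_{i\in V}f(i)\,\psi_i-\sum_{\{S,S^c\}\text{ stable}}f(S)\,\Delta_S,
\]
where $\psi_i$ is the cotangent class and $\Delta_S$ the boundary divisor on $\M_{0,V}$.
\end{defi}

\begin{ex}[Cut functions]
Real weights $w_{ij}=w_{ji}$ on pairs of elements of $V$ define the \emph{cut function} $c_w(S)=\sum_{i\in S,\,j\notin S}w_{ij}$. The weights are recovered by the formula
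\begin{equation}\label{eqweights}
2w_{ij}=c_w(i)+c_w(j)-c_w(ij).
\end{equation}
\end{ex}

\begin{defi}[Quadruple]
A \emph{quadruple} is a partition $\pi=(A_1,A_2,A_3,A_4)$ of $V$ into four nonempty parts. Its \emph{outer} splits are those given by the four sets $A_i$, and its \emph{inner} splits are those given by the three sets $A_1\cup A_j$ with $j\neq1$. We put
\[
\langle f,\pi\rangle=\sum_{i=1}^4f(A_i)-\sum_{j=2}^4f(A_1\cup A_j),
\]
and we say that $\pi$ is \emph{tight} for $f$ if $\langle f,\pi\rangle=0$.
\end{defi}

We write $\psi$ for the sum of the $\psi_i$, and $\Delta$ for the sum of the boundary divisors. The following facts are classical.

\begin{prop}[\cite{Keel,KM,AC}, see also {\cite[Section 2]{FM}}]\label{propfacts}
\leavevmode
\begin{enumerate}
\item The map $f\mapsto D(f)$ is surjective onto $N^1(\M_{0,V})$, and its kernel is the space of cut functions. The boundary divisors span $N^1(\M_{0,V})$.
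\item The classes of F-curves are indexed by quadruples and span $N_1(\M_{0,V})$. The degree of $D(f)$ on the F-curve of $\pi$ is $\langle f,\pi\rangle$.
\item The pullback of $D(f)$ along the gluing map
\[
\M_{0,S\sqcup\{*\}}\times\M_{0,S^c\sqcup\{*\}}\xrightarrow{\ \sim\ }\Delta_S\subset\M_{0,V}
\]
is the sum of the pullbacks of $D(f_S)$ and $D(f_{S^c})$ from the two factors. Here $f_S$ is the split function on $S\sqcup\{*\}$ with $f_S(T)=f(T)$ for $\emptyset\neq T\subset S$.
\item The canonical class is $K=\psi-2\Delta$. Each $\psi_i$ is nef, and $\psi-\Delta$ is ample.
\end{enumerate}
\end{prop}

\subsection{Symmetric divisors and positive genus}
We identify divisor classes on $\M_{0,n}/S_n$ with invariant classes on $\M_{0,n}$, and $\FF(\M_{0,n}/S_n)$ with the invariant part of $\FF(\M_{0,n})$. By averaging, every invariant class is of the form $D(f)$ with $f(S)$ depending only on $|S|$. We call such an $f$ \emph{symmetric}, and view it as a function on $\{1,\ldots,n-1\}$ satisfying $f(x)=f(n-x)$. Quadruples then become lists of four positive integers with sum $n$. The symmetric cut functions are the multiples of
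\[
q(x)=x(n-x).
\]

For $g\geq4$, every divisor class on $\M_g$ can be written uniquely in the form
\[
D=a\lambda-\sum_{i=0}^{\lfloor g/2\rfloor}b_i\delta_i.
\]
Setting $b_{g-i}=b_i$ for $i\geq1$ gives a symmetric function $b$ on $\{1,\ldots,g-1\}$.

\begin{theo}[{\cite{Faber}, \cite[Theorems 2.1 and 0.3]{GKM}}]\label{theogkm}
The divisor $D$ is F-nef if and only if the following inequalities hold.
\begin{enumerate}
\item[(F1)] $a-12b_0+b_1\geq0$ and $b_0\geq0$.
\item[(F2)] $0\leq b_i\leq 2b_0$ for $1\leq i\leq g-1$.
\item[(F3)] $b_i+b_j\geq b_{i+j}$ for $i,j\geq1$ with $i+j\leq g-1$.
\item[(F4)] $\langle b,\pi\rangle\geq0$ for every quadruple $\pi$ with sum $g$.
\end{enumerate}
It is nef if and only if it is F-nef and its pullback along the flag map $\M_{0,g}\to\M_g$, which is $D(b)$, is nef.
\end{theo}

\subsection{A criterion for extremality}

\begin{lemma}\label{lemmacriterion}
Let $D$ be a nonzero F-nef class. Assume that every class vanishing on all the F-curves on which $D$ vanishes is a multiple of $D$. Then $D$ spans an extremal ray of the F-nef cone. If $D$ is nef, it also spans an extremal ray of the nef cone.
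\end{lemma}
\begin{proof}
If $D=D'+D''$ with $D'$ and $D''$ F-nef, then both summands vanish on every F-curve on which $D$ does. The second statement follows because nef classes are F-nef.
\end{proof}

\section{The upper bound}\label{secupper}

The upper bound only uses the fact that the inequalities are short. We adapt a volume argument used to bound the number of facets of $0/1$-polytopes (see Fleiner, Kaibel and Rote \cite{FKR}, who build on an idea of B\'ar\'any).

\begin{lemma}\label{lemmavolume}
Let $P\subset\R^\rho$ be a cone which has nonempty interior and contains no line. Assume that $P$ is defined by inequalities $v\cdot x\geq0$, with $v$ ranging over a set $\mathcal V\subset\Z^\rho$ of vectors of $\ell^1$-norm at most $7$. Then $P$ has at most $\rho\cdot14^\rho$ extremal rays.
\end{lemma}
\begin{proof}
The dual cone $P^\vee$ is generated by $\mathcal V$, has nonempty interior and contains no line. Its facets are in bijection with the extremal rays of $P$. Triangulate $P^\vee$ into $N$ simplicial cones of dimension $\rho$, each generated by elements of $\mathcal V$. Every facet of $P^\vee$ contains a facet of one of these cones, and is determined by it. Hence $P^\vee$ has at most $\rho N$ facets.

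To the simplicial cone generated by $v_1,\ldots,v_\rho$ we attach the lattice simplex with vertices $0,v_1,\ldots,v_\rho$, which has volume at least $1/\rho!$. These simplices have disjoint interiors and lie in the $\ell^1$-ball of radius $7$, whose volume is $14^\rho/\rho!$. This gives $N\leq14^\rho$.
\end{proof}

\begin{prop}\label{propupper}
For $n\geq4$ and $X$ as in Theorem \ref{theomain}, we have $e(X)\leq\rho\cdot14^\rho$.
\end{prop}
\begin{proof}
The cone $\FF(X)$ contains the ample cone, and it contains no line by Proposition \ref{propfacts}(2) and Theorem \ref{theogkm}. It remains to choose coordinates.

For $\M_{0,n}$ we take a basis made of boundary divisors. By Proposition \ref{propfacts}(2), the degrees of the boundary divisors on an F-curve are integers whose absolute values add up to at most $7$. For $\M_{0,n}/S_n$ we take the sums of the $S_n$-orbits of boundary divisors, which form a basis, and the same bound holds. For $\M_n$ we use the coordinates $a-12b_0+b_1,\,b_0,\ldots,b_{\lfloor n/2\rfloor}$, and the bound can be read off (F1)--(F4). In each case Lemma \ref{lemmavolume} applies.
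\end{proof}

\section{A cube of nef divisors}\label{seccube}

A quadruple has four outer and three inner splits, so a split function with values in $[3,4]$ is automatically F-nef. This condition is preserved by the gluing maps, which allows us to run the standard induction on strata (see \cite[Section 2]{FM}, and \cite[Proposition 6.1]{GKM} for a related criterion).

\begin{prop}\label{propcube}
Let $f$ be a split function with values in $[3,4]$. Then $D(f)$ is nef, and it is big if $n\geq5$. If $f$ has rational values and the characteristic is zero, then $D(f)$ is semiample.
\end{prop}
\begin{proof}
Put $x_i=f(i)$ and $x(S)=\sum_{i\in S}x_i$, and consider the weights
\[
w_{ij}=\frac{x_i+x_j}{n-2}-\frac{x(V)}{(n-1)(n-2)}.
\]
For a set $S$ with $s$ elements we find
\[
c_w(S)=\frac{(n-s)(n-s-1)\,x(S)+s(s-1)\,x(S^c)}{(n-1)(n-2)}.
\]
In particular $c_w(i)=f(i)$. For a stable split, the inequalities $x_i\geq3$ give
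\[
c_w(S)\geq\frac{3s(n-s)}{n-1}\geq\frac{6(n-2)}{n-1}\geq4\geq f(S).
\]
Therefore $D(f)=\sum(c_w(S)-f(S))\Delta_S$ is an effective sum of boundary divisors. It has nonnegative degree on every irreducible curve not contained in the boundary. On a curve contained in $\Delta_S$ the degree is nonnegative by Proposition \ref{propfacts}(3) and induction on $n$, since $f_S$ and $f_{S^c}$ have values in $[3,4]$ and $\M_{0,3}$ is a point. This proves that $D(f)$ is nef.

The same computation for the constant function $1$ writes the ample class $A=\psi-\Delta$ as $\sum a_S\Delta_S$, with $a_S=s(n-s)/(n-1)-1>0$. For $n\geq5$ we have $c_w(S)>4$ on stable splits. Hence $D(f)-\varepsilon A$ is effective for small $\varepsilon>0$, and $D(f)$ is big.

Finally, assume that $f$ is rational. For a small rational $\varepsilon>0$, the divisor
\[
B=\sum\Bigl(2-\frac{f(S)}3-\varepsilon a_S\Bigr)\Delta_S
\]
has simple normal crossings and coefficients in $(0,1)$, so the pair $(\M_{0,n},B)$ is klt. The class
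\[
\frac13D(f)-(K+B)=\sum_i\Bigl(\frac{f(i)}3-1\Bigr)\psi_i+\varepsilon A
\]
is ample. In characteristic zero, the basepoint-free theorem \cite[Theorem 3.3]{KollarMori} then shows that the nef divisor $D(f)$ is semiample.
\end{proof}

\section{Random vertices of the cube}\label{secrandom}

We now turn to functions with values in $\{3,4\}$, for which we use the following vocabulary.

\begin{defi}
A split is \emph{low} if $f$ takes the value $3$ on it, and \emph{high} if $f$ takes the value $4$. We apply the same words to subsets of $V$ and, for symmetric $f$, to integers.
\end{defi}

A quadruple is tight exactly when its outer splits are low and its inner splits are high. For a random $f$ this happens often enough for Lemma \ref{lemmacriterion} to apply. Small sets need care, since for instance a high singleton appears in no tight quadruple. We therefore force them to be low. Throughout this section $n$ is large and $L=\lfloor\sqrt n\rfloor$.

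\subsection{Finding patterns}
Let $\Sigma$ be a finite set and $\Sigma_0$ a subset. Let $f\colon\Sigma\to\{3,4\}$ be equal to $3$ on $\Sigma_0$, with independent uniform values elsewhere.

\begin{defi}[Pattern]
A \emph{pattern} of length $r$ is a list of $r$ elements of $\Sigma$, each of which is prescribed to be low or high. It is \emph{consistent} if the entries prescribed to be high lie outside $\Sigma_0$ and differ from the entries prescribed to be low.
\end{defi}

\begin{lemma}\label{lemmapattern}
Consider $N$ consistent patterns of length $r$, such that no element of $\Sigma$ occupies the same position in more than two of them. The probability that $f$ matches none of them is at most $\exp(-N/(2^{r+1}r^2))$.
\end{lemma}
\begin{proof}
Each pattern shares an entry with at most $2r^2$ of the patterns, itself included. A greedy choice thus gives at least $N/(2r^2)$ pairwise disjoint patterns. These are matched independently, each with probability at least $2^{-r}$.
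\end{proof}

\subsection{The symmetric case}
Here $\Sigma=\{1,\ldots,\lfloor n/2\rfloor\}$ and $\Sigma_0=\{1,\ldots,L\}$. An integer $x$ between $1$ and $n-1$ stands for the element $\min(x,n-x)$ of $\Sigma$, so that $f$ is a random symmetric function.

\begin{lemma}\label{lemmasym}
With probability tending to one, $f$ has the following properties, in which all letters denote positive integers.
\begin{enumerate}
\item[(S1)] If $a+3h\leq3n/5$, there exist $b,c,d$ with $a+3h+b+c+d=n$ such that, for each $z\in\{b,c,d\}$, the integers $z$ and $z+h$ are low and the integers $a+z+h$, $a+z+2h$ and $a+z+3h$ are high.
\item[(S2)] If $L<y\leq3n/5$, there exists $h<y/3$ such that $y-h$, $y-2h$ and $y-3h$ are low.
\item[(S3)] If $L<p\leq n/2$, there exists $t$ with $p/2<t<3p/5$ such that $t$, $3t$, $p-t$ and $p+t$ are low and $2t$ is high.
\item[(S4)] Some $x$ with $2n/5\leq x<n/2$ is low, and at least two elements of $\Sigma$ are high.
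\end{enumerate}
\end{lemma}
\begin{proof}
Property (S4) fails with exponentially small probability. The other properties amount to $O(n^2)$ existence statements, so it is enough to show that each one fails with probability $\exp(-\Omega(\sqrt n))$. We apply Lemma \ref{lemmapattern} to patterns whose entries are nonconstant affine functions of one parameter. Such a function represents each element of $\Sigma$ at most twice. Two such functions represent the same element for at most two values of the parameter, unless they are identical or add up identically to $n$.

For (S1) we take $(b,c,d)=(t,\,2t,\,n-a-3h-3t)$ with $n/20\leq t\leq n/10$. Then $b,c,d\geq n/20$, so the entries prescribed to be high lie between $n/20$ and $19n/20$, and hence outside $\Sigma_0$. The entries attached to $b$, $c$, $d$ have slopes $1$, $2$, $-3$, so no two entries add up identically to $n$. A high entry is never identical to a low entry, since $a+z+h>z+h$. All but a bounded number of the patterns are therefore consistent.

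For (S2) all values of $h$ give consistent patterns. For (S3) we have $L<2t<3n/5$, so $2t$ lies outside $\Sigma_0$. Its slope is $2$, while the low entries have slopes $\pm1$ and $3$. Again all but a bounded number of the patterns are consistent. In each case we have $\Omega(\sqrt n)$ consistent patterns of bounded length.
\end{proof}

\begin{prop}\label{propsym}
Assume that $f$ satisfies \textup{(S1)--(S4)}. Let $\varphi$ be a symmetric function such that every quadruple which is tight for $f$ is tight for $\varphi$. Then $\varphi$ is a linear combination of $f$ and $q$.
\end{prop}
\begin{proof}
We eliminate terms by taking finite differences, as in the classical treatment of Fr\'echet's functional equation.

\smallskip
\textbf{Step 1}: If $a$, $a+h$, $a+2h$, $a+3h$ are low, with $h\geq1$ and $a+3h\leq 3n/5$, then
\begin{equation}\label{eqthird}
\varphi(a)-3\varphi(a+h)+3\varphi(a+2h)-\varphi(a+3h)=0.
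\end{equation}

Take $b,c,d$ as in (S1). For $\epsilon\in\{0,1\}^3$, with $|\epsilon|=\epsilon_1+\epsilon_2+\epsilon_3$, consider the quadruple
\[
\pi_\epsilon=\bigl(a+|\epsilon|h,\ b+(1-\epsilon_1)h,\ c+(1-\epsilon_2)h,\ d+(1-\epsilon_3)h\bigr).
\]
Its outer splits are low. Its inner splits are $a+b+(1+\epsilon_2+\epsilon_3)h$ and the two analogous integers, which are high. Hence $\pi_\epsilon$ is tight, and
\[
\sum_\epsilon(-1)^{|\epsilon|}\langle\varphi,\pi_\epsilon\rangle=0.
\]
Apart from $\varphi(a+|\epsilon|h)$, each of the seven terms of $\langle\varphi,\pi_\epsilon\rangle$ is independent of at least one coordinate of $\epsilon$, and cancels in this sum. What remains is \eqref{eqthird}.

\smallskip
\textbf{Step 2}: We may assume that $\varphi$ vanishes on all low integers.

All integers up to $L$ are low, so \eqref{eqthird} with $h=1$ shows that $\varphi$ agrees on $\{1,\ldots,L\}$ with a polynomial $Q$ of degree at most two. By induction, using (S2) and \eqref{eqthird}, it agrees with $Q$ on all low integers up to $3n/5$. For the integer $x$ of (S4) we obtain
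\[
Q(x)=\varphi(x)=\varphi(n-x)=Q(n-x).
\]
The polynomial $Q(z)-Q(n-z)$ is a constant multiple of $2z-n$, and $2x\neq n$, so it vanishes identically. Hence $Q=3\alpha+\beta q$ for some real numbers $\alpha$ and $\beta$. We replace $\varphi$ by $\varphi-\alpha f-\beta q$, which still satisfies the hypothesis.

\smallskip
\textbf{Step 3}: The function $\varphi$ then vanishes on all high integers.

Let $p\leq n/2$ be high, so that $p>L$, and take $t$ as in (S3). The quadruples $(t,t,t,n-3t)$ and $(t,t,p-t,n-p-t)$ are tight. The first gives $3\varphi(2t)=0$ and the second gives $\varphi(2t)+2\varphi(p)=0$. Hence $\varphi(p)=0$.
\end{proof}

\subsection{The case of positive genus}

\begin{proof}[Proof of Theorem \ref{theogenus}]
Take $n=g$ and let $f$ be the symmetric function whose low elements are those of $J$. By Lemma \ref{lemmasym} we may assume that $f$ satisfies (S1)--(S4). The divisor $D$ of the statement has $a=21$, $b_0=2$ and $b=f$. It satisfies (F1)--(F4), so it is nef by Theorem \ref{theogkm} and Proposition \ref{propcube}.

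Let $D'$ be a class, with coefficients $a'$ and $b'_i$, which vanishes on every F-curve on which $D$ does. The equalities in (F4) and Proposition \ref{propsym} give $b'=\alpha f+\beta q$. For each high $i$ we have $b_i=2b_0$, and therefore
\[
2b'_0=b'_i=4\alpha+\beta\,i(g-i).
\]
By (S4) this holds for two different $i\leq g/2$, so $\beta=0$ and $b'_0=2\alpha$. Since $a-12b_0+b_1=0$, we also get $a'=12b_0'-b_1'=21\alpha$. Thus $D'=\alpha D$, and we conclude by Lemma \ref{lemmacriterion}.
\end{proof}

\subsection{The case without symmetry}
Now $\Sigma$ is the set of splits of $V$, and $\Sigma_0$ consists of the splits having a side with at most $L$ elements. Put $m=\lfloor L/4\rfloor$. The next lemma replaces the affine families used above.

\begin{lemma}\label{lemmafamily}
Let $Z=Z_1\sqcup\cdots\sqcup Z_k$, with $k\geq2$ and $|Z_j|\geq m$ for all $j$. There are $2^m$ partitions $Z=Z_1^t\sqcup\cdots\sqcup Z_k^t$ with $|Z_j^t|=|Z_j|$, such that for each proper nonempty $I\subset\{1,\ldots,k\}$ the union $\bigcup_{j\in I}Z_j^t$ determines $t$.
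\end{lemma}
\begin{proof}
Choose distinct elements $z_{j,1},\ldots,z_{j,m}$ in each $Z_j$. Given $t\subset\{1,\ldots,m\}$, move each $z_{j,l}$ with $l\in t$ from part $j$ to part $j+1$, indices being taken modulo $k$. For $I$ proper and nonempty there is some $j\in I$ with $j+1\notin I$. The element $z_{j,l}$ then belongs to the union if and only if $l\notin t$.
\end{proof}

For sets $H_1,H_2,H_3$ and $I\subset\{1,2,3\}$ we write $H_I=\bigcup_{j\in I}H_j$.

\begin{lemma}\label{lemmanonsym}
With probability tending to one, $f$ has the following properties, in which all parts of partitions are nonempty.
\begin{enumerate}
\item[(N1)] If $Y=A\sqcup H_1\sqcup H_2\sqcup H_3$ has at most $3n/5$ elements, there is a partition $Y^c=B_1\sqcup B_2\sqcup B_3$ such that the sets $B_j$ and $B_j\cup H_j$ are low, and the sets $A\cup B_j\cup H_I$ with $j\in I$ are high.
\item[(N2)] If $L<|Y|\leq3n/5$, there is a partition $Y=A\sqcup H_1\sqcup H_2\sqcup H_3$ such that $A\cup H_I$ is low for all $I\neq\{1,2,3\}$.
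\item[(N3)] For each $i\in V$, there is a set $S$ of size $\lfloor n/2\rfloor$ with $i\notin S$ such that $S$ and $S\cup\{i\}$ are low.
\item[(N4)] If $L<|P|\leq n/2$, there is a surjection $u\colon V\to\mathbb F_2^3$ such that $P$ is the preimage of a linear plane, the preimages of the six other linear planes are high, and the preimages of all two-element subsets are low.
\end{enumerate}
\end{lemma}
\begin{proof}
There are $O(5^n)$ existence statements. For each one we produce $2^m$ patterns of length at most $34$ to which Lemma \ref{lemmapattern} applies. This suffices because $2^m/n$ tends to infinity. In every case, each set of the pattern will determine the parameter $t$ of Lemma \ref{lemmafamily}, so that each split occupies a given position at most twice.

For (N1) we apply Lemma \ref{lemmafamily} to a partition of $Y^c$ into three parts of size greater than $L$. A set prescribed to be high contains $A$ and exactly one of the $B_j$, and misses the two others. Its split is thus outside $\Sigma_0$. A set prescribed to be low misses $A$, and its complement contains two of the $B_j$. Hence the patterns are consistent.

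For (N2) we start from a partition of $Y$ into four parts of size at least $m$. For (N3) we start from a partition of $V\setminus\{i\}$ into two parts, the first of size $\lfloor n/2\rfloor$. In both cases consistency is automatic.

For (N4) we apply Lemma \ref{lemmafamily}, with the same parameter $t$, to a partition of $P$ into four parts of size at least $m$ and to a partition of $P^c$ into four parts of size greater than $L$. We index the former by a linear plane of $\mathbb F_2^3$ and the latter by its complement. Each of the $6+28$ prescribed sets meets $P$ or $P^c$ in a proper nonempty union of parts, so it determines $t$. The high sets contain exactly two parts of $P^c$, so their splits are outside $\Sigma_0$. A union of four parts is neither equal nor complementary to a union of two parts, so the patterns are consistent.
\end{proof}

\begin{prop}\label{propnonsym}
Assume that $f$ satisfies \textup{(N1)--(N4)}. Let $\varphi$ be a split function such that every quadruple which is tight for $f$ is tight for $\varphi$. Then $\varphi$ is the sum of a multiple of $f$ and a cut function.
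\end{prop}
\begin{proof}
We follow the three steps of Proposition \ref{propsym}.

\smallskip
\textbf{Step 1}: If $Y=A\sqcup H_1\sqcup H_2\sqcup H_3$ is as in (N1) and all eight sets $A\cup H_I$ are low, then
\begin{equation}\label{eqcube}
\sum_{I\subset\{1,2,3\}}(-1)^{|I|}\varphi(A\cup H_I)=0.
\end{equation}

Take $B_1,B_2,B_3$ as in (N1). Let $\pi_I$ be the quadruple whose first part is $A\cup H_I$, and whose other parts are $B_j$ for $j\in I$ and $B_j\cup H_j$ for $j\notin I$. Its inner splits are given by the sets $A\cup B_j\cup H_{I\cup\{j\}}$, so it is tight. In the alternating sum of the numbers $\langle\varphi,\pi_I\rangle$, all terms cancel except those of \eqref{eqcube}.

\smallskip
\textbf{Step 2}: We may assume that $\varphi$ vanishes on all low splits.

Give $\varphi(\emptyset)$ an arbitrary value, and for $|T|\leq L$ put
\[
\mu(T)=\sum_{U\subset T}(-1)^{|T\setminus U|}\varphi(U).
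\]
When the $H_j$ are singletons, \eqref{eqcube} reads
\begin{equation}\label{eqmobius}
\sum_{U\subset A}\mu(U\cup T)=0,
\end{equation}
where $|T|=3$, $A\cap T=\emptyset$ and $1\leq|A|\leq L-3$. Taking $|A|=1$ shows that $\mu$ is constant on the triples inside any four-element set, and hence on all triples. We adjust $\varphi(\emptyset)$ so that this constant is zero. Induction on $|A|$ in \eqref{eqmobius} then shows that $\mu$ vanishes on all sets of size between $3$ and $L$.

On nonempty sets of size at most $L$, the function $\varphi$ therefore agrees with a function of the form
\[
Q(S)=\beta+\sum_i\beta_i\sigma_i+\sum_{i<j}\beta_{ij}\sigma_i\sigma_j,
\]
where $\sigma_i=1$ for $i\in S$ and $\sigma_i=-1$ otherwise. Since $Q$ satisfies \eqref{eqcube}, induction on the size and (N2) show that $\varphi=Q$ on all low sets of size at most $3n/5$. In particular the function $Q(S)-Q(S^c)=2\sum_i\beta_i\sigma_i$ vanishes on both sets of (N3), which gives $\beta_i=0$ for all $i$. Thus $Q=3\alpha+c_w$ for some constant $\alpha$ and some weights $w$. We replace $\varphi$ by $\varphi-\alpha f-c_w$.

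\smallskip
\textbf{Step 3}: The function $\varphi$ then vanishes on all high splits.

Let $P$ be high with $|P|\leq n/2$, and take $u$ as in (N4). For a linear plane $W\subset\mathbb F_2^3$ put $\varphi_W=\varphi(u^{-1}(W))$. For each nonzero $v\in\mathbb F_2^3$, the preimages of the four cosets of $\{0,v\}$ form a quadruple. Its inner splits come from the three planes containing $v$, so it is tight and
\[
\sum_{W\ni v}\varphi_W=0.
\]
Adding these seven equations gives $\sum_W\varphi_W=0$. Adding the three equations with $v$ in a fixed plane $W_0$ gives $2\varphi_{W_0}+\sum_W\varphi_W=0$. Hence all the $\varphi_W$ vanish, and so does $\varphi(P)$.
\end{proof}

\subsection{Counting the rays}

\begin{proof}[Proof of Theorem \ref{theomain}]
The upper bound is Proposition \ref{propupper}. In each of the three cases, the random function $f$ is uniform among $2^{|\Sigma\setminus\Sigma_0|}$ possibilities, and $|\Sigma\setminus\Sigma_0|$ equals
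\[
\lfloor n/2\rfloor-L\qquad\text{or}\qquad 2^{n-1}-1-\sum_{s=1}^{L}\binom ns.
\]
This number is $(1-o(1))\rho$. A proportion $1-o(1)$ of these functions give a nef extremal ray of $\FF(X)$. For $\M_n$ this is Theorem \ref{theogenus}. In genus zero it follows from Proposition \ref{propcube} and Lemma \ref{lemmacriterion}, together with Lemma \ref{lemmasym} and Proposition \ref{propsym}, or Lemma \ref{lemmanonsym} and Proposition \ref{propnonsym}.

It remains to see that different functions give different rays. For $\M_n$ this is clear from the formula. In genus zero, assume that $D(f')=\alpha D(f)$. Both $D(f)$ and $D(f')$ have degree $3$ on a quadruple with three singletons, so $\alpha=1$. Then $f'-f$ is a cut function which vanishes on singletons and pairs, and it is zero by \eqref{eqweights}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corocontractions}]
By Proposition \ref{propcube}, each divisor $D(f)$ counted above is big and semiample. In the symmetric case both properties descend to the finite quotient. Hence $D(f)$ defines a birational morphism from $X$ onto a normal projective variety $X_f$, which contracts exactly the curves of degree zero. The pullback of any line bundle on $X_f$ vanishes on the tight quadruples, so it is proportional to $D(f)$ by Proposition \ref{propsym} or \ref{propnonsym}. This shows that $X_f$ has Picard number one. The same propositions show that the contracted curves determine the ray of $D(f)$.
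\end{proof}

\section{The Hadamard divisor}\label{sechadamard}

In this section we prove Theorem \ref{theohadamard}. Our divisor is modelled on that of Pixton \cite{Pixton}, and it is given by a distance function in the sense of Alexeev \cite[Section 2.5]{Alep}.

\subsection{Definition}
Let $V=\{1,\ldots,12\}$. We identify the splits of $V$ with the nontrivial elements of the group $\{\pm1\}^V/\pm1$. For $x$ in this group, let
\[
\|x\|=6-\tfrac12\Bigl|\sum_ix_i\Bigr|
\]
be the size of the smaller side. We have $\|xy\|\leq\|x\|+\|y\|$. Fix a Hadamard matrix of order $12$ with rows $(1,\ldots,1),s_1,\ldots,s_{11}$. The $22$ sides of the splits $s_a$ will be called \emph{blocks}.

\begin{lemma}\label{lemmahadamard}
For distinct indices $a,b,c,d$ we have
\[
\|s_a\|=\|s_as_b\|=6,\qquad \|s_as_bs_c\|=\|s_as_bs_cs_d\|=4.
\]
\end{lemma}
\begin{proof}
The first equalities express the orthogonality of the rows. Let $\tau_c$ be the scalar product of $s_as_b$ and $s_c$. The coordinates of $(1+s_a)(1+s_b)(1+s_c)$ are multiples of $8$ and add up to $12+\tau_c$, so $|\tau_c|\geq4$. Expanding $s_as_b$ in the orthogonal basis of rows gives $\sum_{c\neq a,b}\tau_c^2=144$. This sum has nine terms, so $|\tau_c|=4$. For the last equality, apply this to the Hadamard matrix obtained by multiplying every row by $s_d$.
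\end{proof}

\begin{defi}[Hadamard divisor]
We set $D_H=D(-h)$, where
\[
h(x)=\min\Bigl(\|x\|,\ 3+\min_a\|xs_a\|\Bigr).
\]
\end{defi}

Thus $h(x)=\|x\|$, except that for a block $S$ and elements $i\in S$, $j\notin S$ we have
\[
h(S)=3,\qquad h(S-i)=4,\qquad h(S-i+j)=5.
\]
Here $+$ and $-$ denote adding and removing an element. There are $462$ splits into two halves. By Lemma \ref{lemmahadamard}, the $11$ splits $s_a$, the $396$ splits $S-i+j$ and the $55$ splits $s_as_b$ are pairwise distinct, so they account for all of them.

\subsection{Positivity}

\begin{lemma}\label{lemmafnef}
The divisor $D_H$ is F-nef.
\end{lemma}
\begin{proof}
Let $x,y,z$ be the inner splits of a quadruple $(A_1,\ldots,A_4)$, so that $xyz=1$. We must prove
\[
h(x)+h(y)+h(z)\geq\sum_ih(A_i).
\]
The right-hand side is at most $12$. Assume first that two of the three minima are attained at different rows, say $h(x)=3+\|xs_a\|$ and $h(y)=3+\|ys_b\|$ with $a\neq b$. If $h(z)=\|z\|$, the left-hand side is at least $6+\|s_as_b\|=12$. If $h(z)=3+\|zs_c\|$, it is at least $9+\|s_as_bs_c\|\geq13$.

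Otherwise there is an index $a$ such that $h$ agrees on $x,y,z$ with the function $h_a(t)=\min(\|t\|,\,3+\|ts_a\|)$. Since $h\leq h_a$, it suffices to prove the inequality for $h_a$. Form a graph by adding to $V$ two vertices joined by an edge of weight $3$, and by joining each of them to one side of $s_a$ with edges of weight $1$. Then $h_a(T)$ is the least weight of a cut separating $T$ from $T^c$.

For minimum cuts the inequality is due to Hayden, Headrick and Maloney \cite{HHM}, and we recall the argument. For $j=2,3,4$ choose a minimum cut for $A_1\cup A_j$, and give the sign $+$ to the side containing $A_1$. This labels each vertex by three signs. The four labels with product $+1$ define four cuts, separating the sets $A_i$ from their complements. An edge crosses two of these four cuts only if its ends have different labels of product $+1$, and it then crosses two of the three minimum cuts. An edge which crosses one of the four cuts crosses at least one of the three. Summing over the edges gives the inequality.
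\end{proof}

\begin{lemma}\label{lemmanonboundary}
The divisor $D_H$ is not an effective sum of boundary divisors, and its ray is not in the $S_{12}$-orbit of Pixton's ray.
\end{lemma}
\begin{proof}
By Proposition \ref{propfacts}(1), the expressions of $D_H$ as a combination of boundary divisors are the sums $\sum(h(T)-c_w(T))\Delta_T$, where $c_w(i)=1$ for all $i$. The latter condition gives $\sum_{i<j}w_{ij}=6$. The columns of a Hadamard matrix are orthogonal, so each pair $\{i,j\}$ is separated by exactly six of the splits $s_a$. Hence
\[
\sum_a\bigl(h(s_a)-c_w(s_a)\bigr)=33-36<0,
\]
and some coefficient is negative.

Pixton's divisor has negative degree on a curve class which has degree one on eleven boundary divisors $\Delta_T$ with $|T|=5$, given by the $(11,5,2)$ biplane, and degree zero on all other boundary divisors \cite{Pixton}. For the weights $w_{ij}=1/11$, the coefficient of $D_H$ at any $T$ with $|T|=5$ is at least $4-35/11>0$. Therefore $D_H$ has positive degree on every $S_{12}$-translate of that curve class.
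\end{proof}

\subsection{Extremality}

\begin{proof}[Proof of Theorem \ref{theohadamard}]
By Lemmas \ref{lemmafnef} and \ref{lemmanonboundary}, it only remains to check the criterion of Lemma \ref{lemmacriterion}. Let $\varphi$ be a split function such that every quadruple which is tight for $h$ is tight for $\varphi$. By \eqref{eqweights}, after subtracting a cut function we may assume that $\varphi(ij)=\varphi(i)+\varphi(j)$ for all pairs. Put $p_i=\varphi(i)$ and $p(T)=\sum_{i\in T}p_i$.

Let $T$ have between three and five elements, and assume that it is not a five-element subset of a block. For distinct $i,j\in T$ the quadruple $(\{i\},\{j\},T-i-j,T^c)$ is tight. Induction on $|T|$ gives $\varphi(T)=p(T)$.

Let $S$ be a block, let $i\in S$, and let $j,k\notin S$ be distinct. The set $S^c-j-k+i$ meets $S^c$ in four elements and is not contained in it. It thus lies in no block, since two different blocks share at most three elements. The quadruple $(\{i\},S-i,\{j,k\},S^c-j-k)$ is therefore tight, as $1+4+2+4=3+3+5$. This gives
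\begin{equation}\label{eqfive}
\varphi(S-i)=\varphi(S)+p_i.
\end{equation}
The quadruple $(\{i\},S-i,\{j\},S^c-j)$ is tight, as $1+4+1+4=3+2+5$. Together with \eqref{eqfive} this gives
\begin{equation}\label{eqsix}
\varphi(S-i+j)=\varphi(S)+p_i+p_j.
\end{equation}

Now let $S$ and $S'$ be sides of $s_a$ and $s_b$, with $a\neq b$. They cut $V$ into four sets of size three. Choose $i\in S\cap S'$ and $j\notin S\cup S'$. The quadruple
\[
\bigl((S\cap S')-i,\ \ (S\setminus S')+i,\ \ (S'\setminus S)+j,\ \ (S\cup S')^c-j\bigr)
\]
has inner splits $S$, $S'-i+j$ and $(S\triangle S')^c-i-j$. It is tight, as $2+4+4+2=3+5+4$. Using \eqref{eqsix} we obtain
\[
\varphi(s_a)+\varphi(s_b)=p(S\triangle S').
\]
The same holds with $S'$ replaced by its complement, so the vector $p$ is orthogonal to $s_as_b$. For fixed $a$, the ten vectors $s_as_b$ span the orthogonal complement of the plane spanned by $(1,\ldots,1)$ and $s_a$. Thus $p$ lies in this plane for every $a$, and it is a constant vector $(\alpha,\ldots,\alpha)$. Then $\varphi(s_a)+\varphi(s_b)=6\alpha$ for all $a\neq b$, which gives $\varphi(s_a)=3\alpha$.

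Finally, the four sets of size three cut out by $s_a$ and $s_b$ form a tight quadruple, as $12=3+3+6$. Hence $\varphi(s_as_b)=6\alpha$. We have now computed $\varphi$ on every split and found $\varphi=\alpha h$.
\end{proof}

\section{Further directions}\label{secdirec}

We close with three questions which our arguments leave open.

\subsection{The exact rate}
Theorem \ref{theomain} places the limit points of $e(X)^{1/\rho}$ between $2$ and $14$. We do not know whether this quantity converges. The upper bound ignores the additive structure of the quadruples, and the lower bound only uses functions with two values, so neither seems likely to be optimal.

\subsection{The proportion of nef rays}
By \cite{Ale0} we have $e_{\nef}(\M_{0,n})<e(\M_{0,n})$ for large $n$. Theorem \ref{theomain} shows that the logarithms of these two numbers nevertheless have the same order. Does the ratio $e_{\nef}/e$ tend to zero? Note also that, once the F-conjecture fails, our upper bound says nothing about the extremal rays of the nef cone which are not extremal in the F-nef cone.

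\subsection{Nefness of the Hadamard divisor}
Pixton's divisor is basepoint-free \cite{Pixton}. If $D_H$ is nef, it spans a new extremal ray of the nef cone of $\M_{0,12}$. If it is not nef in some characteristic, then the F-conjecture fails with twelve marked points, whereas the smallest counterexample of \cite{Alep} has seventeen.

\begin{thebibliography}{99}

\bibitem{Ale0}
V.~Alexeev, \emph{The F-conjecture is false}, arXiv:2612.44920.

\bibitem{Alep}
V.~Alexeev, \emph{Counterexamples to the F-conjecture in positive characteristic}, arXiv:2612.44928.

\bibitem{AGS}
V.~Alexeev, A.~Gibney and D.~Swinarski, \emph{Higher-level $\mathfrak{sl}_2$ conformal blocks divisors on $\M_{0,n}$}, Proc. Edinb. Math. Soc. 57 (2014).

\bibitem{AGSS}
M.~Arap, A.~Gibney, J.~Stankewicz and D.~Swinarski, \emph{$\mathfrak{sl}_n$ level $1$ conformal blocks divisors on $\M_{0,n}$}, Int. Math. Res. Not. (2012).

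\bibitem{AC}
E.~Arbarello and M.~Cornalba, \emph{Calculating cohomology groups of moduli spaces of curves via algebraic geometry}, Publ. Math. IH\'ES 88 (1998).

\bibitem{Faber}
C.~Faber, \emph{Intersection-theoretical computations on $\M_g$}, in Parameter Spaces, Banach Center Publ. 36 (1996).

\bibitem{Fakhruddin}
N.~Fakhruddin, \emph{Chern classes of conformal blocks}, in Compact Moduli Spaces and Vector Bundles, Contemp. Math. 564 (2012).

\bibitem{Fed11}
M.~Fedorchuk, \emph{Cyclic covering morphisms on $\M_{0,n}$}, preprint, 2011.

\bibitem{Fed13}
M.~Fedorchuk, \emph{New nef divisors on $\M_{0,n}$}, arXiv:1308.5993.

\bibitem{FM}
M.~Fedorchuk and A.~Mellit, \emph{Symmetric and non-symmetric F-conjectures are equivalent}, arXiv:2507.12434.

\bibitem{FKR}
T.~Fleiner, V.~Kaibel and G.~Rote, \emph{Upper bounds on the maximal number of facets of $0/1$-polytopes}, European J. Combin. 21 (2000).

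\bibitem{Gibney}
A.~Gibney, \emph{Numerical criteria for divisors on $\M_g$ to be ample}, Compos. Math. 145 (2009).

\bibitem{GKM}
A.~Gibney, S.~Keel and I.~Morrison, \emph{Towards the ample cone of $\M_{g,n}$}, J. Amer. Math. Soc. 15 (2002).

\bibitem{HHM}
P.~Hayden, M.~Headrick and A.~Maloney,\emph{ Holographic mutual information is monogamous}, Phys. Rev. D 87 (2013).

\bibitem{Keel}
S.~Keel, \emph{Intersection theory of moduli space of stable $n$-pointed curves of genus zero}, Trans. Amer. Math. Soc. 330 (1992).

\bibitem{KM}
S.~Keel and J.~McKernan, \emph{Contractible extremal rays on $\M_{0,n}$}, in Handbook of Moduli, Vol. II, International Press, 2013.

\bibitem{KollarMori}
J.~Koll\'ar and S.~Mori, \emph{Birational Geometry of Algebraic Varieties}, Cambridge University Press, 1998.

\bibitem{LPP}
G.~Loho, A.~Padrol and G.~Poullot, \emph{Many rays of the submodular cone}, preprint, 2025.

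\bibitem{LM}
A.~Losev and Yu.~Manin, \emph{New moduli spaces of pointed curves and pencils of flat connections}, Michigan Math. J. 48 (2000).

\bibitem{Pixton}
A.~Pixton, \emph{A nonboundary nef divisor on $\M_{0,12}$}, Geom. Topol. 17 (2013), arXiv:1112.5512.

\end{thebibliography}

\end{document}
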